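\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\blam}{{\boldsymbol{\lambda}}}
\newcommand{\bnu}{{\boldsymbol{\nu}}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cont}{\operatorname{cont}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\Rem}{\operatorname{Rem}}
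\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Root partitions of Kleshchev multipartitions]{Root partitions of Kleshchev multipartitions in affine type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Khovanov--Lauda--Rouquier algebras of type ${\tt A}^{(1)}_{e-1}$, we determine the root partition of the simple module attached to a Kleshchev multipartition, for every $e\geq 2$, every multicharge and every convex preorder. Each real multiplicity, and each part of the imaginary multipartition, is a signed sum of at most four maxima, taken over fillings of explicit diagrams by the rows of the multipartition. Cuspidal ribbon tilings give only an upper bound for this label, and an explicit rule was known only for $e=2$. The same maxima give a non-recursive test for a multipartition to be Kleshchev.
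\end{abstract}

\maketitle

\section{Introduction}

This section gives a short account of the objects and results. Conventions are fixed in \S\ref{framesec} and \S\ref{klrsec}, and a small case is worked out in Example~\ref{introex}.

Fix an integer $e\geq2$ and a field. Let $\Phi_+$ be the set of positive roots of type ${\tt A}^{(1)}_{e-1}$, with simple roots $\alpha_i$ ($i\in\Z_e$) and null root $\delta$. Its elements are the sums
\[
\alpha_{x,y}=\alpha_{x+1}+\cdots+\alpha_y\qquad(x<y\in\Z).
\]
Fix a convex preorder $\succeq$ on $\Phi_+$. Simple modules for the Khovanov--Lauda--Rouquier (KLR) algebras carry two kinds of label. The preorder assigns to each simple module a \emph{root partition} $(K,\bnu)$. Here $K=(K_\beta)$ is a Kostant partition, indexed by the real roots and $\delta$, and $\bnu=(\nu^{(1)},\dots,\nu^{(e-1)})$ is a multipartition of $K_\delta$. On the other hand, once a multicharge is chosen, each Kleshchev multipartition $\blam$ labels a simple module $D^\blam$, the head of the Specht module $S^\blam$.

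Abbasian, Difulvio, Muth, Pasternak, Sholtes and Sinclair proved that a skew shape has a unique cuspidal Kostant tiling, and that this tiling bounds the Kostant partitions of the simple factors of the Specht module \cite[Theorem~C and \S8]{ADMPSS}. For $D^\blam$ the bound can be strict, and it does not specify $\bnu$. They asked for a combinatorial rule that matches the two labels. Such a rule was found for $e=2$ by Allen, Isaac, Moscariello, Muth, Uwase and Walton \cite{AIMMUW}, who list the case $e\geq3$ as open. We compute $(K,\bnu)$ from $\blam$ for all $e$.

\subsection{Scores}
Given a row $p$ of $\blam$, erase all rows above it. Let $H_i(p)$ be the number of removable $i$-nodes minus the number of addable $i$-nodes of the multipartition that remains. A \emph{frame} $F$ is an infinite Young diagram, which we record by its set of beads in $\Z$. A \emph{filling} adds finitely many nodes $u$ to $F$ and labels each by a row $T(u)$ of $\blam$, so that the labels move weakly down $\blam$ as $u$ moves east or south. The \emph{score} is
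\[
r_F(\blam)=\max_T\sum_u H_{\res u}(T(u)).
\]

\subsection{Root partitions}
Let $\blam$ be a Kleshchev multipartition with $n$ nodes, and let $(K,\bnu)$ be the root partition of $D^\blam$. The next two results appear as Theorems~\ref{mainreal} and~\ref{mainimag}.

\begin{thmA}
Let $\beta=\alpha_{x,y}$ be a real root, and let $B$ be the bead set defined in \eqref{Bbeta}. Then
\[
K_\beta=r_{B\cup\{x\}}(\blam)+r_{B\cup\{y\}}(\blam)-r_B(\blam)-r_{B\cup\{x,y\}}(\blam).
\]
\end{thmA}

Within distance $n$ of $x$, the set $B$ consists of the $z<x$ with $\alpha_{z,x}\prec\beta$ and the $z>x$ with $\alpha_{x,z}\succ\beta$. It thus continues the rule by which the cuspidal ribbon of content $\beta$ is built in \cite{ADMPSS}.

\begin{thmB}
Let $F(j,k)$ be the frames of Definition~\ref{testframe}. Then
\[
\nu^{(j)}_k=r_{F(j,k)}(\blam)-r_{F(j,k-1)}(\blam)\qquad(1\leq j<e,\ 1\leq k\leq n).
\]
\end{thmB}

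The frames in both theorems depend only on $n$ and the preorder, and the formulas use no crystal path to $\blam$. In particular the root partition of $D^\blam$ does not depend on the field.

\subsection{Recognizing Kleshchev multipartitions}
Let $Q_i$ be the frame with bead set $\{z\in\Z\mid z<i\}$. Its fillings are plane partitions whose corner has residue $i$. The following appears as Theorem~\ref{mainklesh}.

\begin{thmC}
A multipartition $\blam$, of any level and multicharge, is Kleshchev if and only if $r_{Q_0}(\blam)+\cdots+r_{Q_{e-1}}(\blam)=|\blam|$.
\end{thmC}

\subsection{Earlier work}
For $e=2$, the paper \cite{AIMMUW} gives explicit maps in both directions between the two labels, and a non-iterative recognition theorem. Our method is different, and we do not obtain a closed formula for the inverse map $(K,\bnu)\mapsto\blam$. Other descriptions of Kleshchev multipartitions are given in \cite{AKT} for level two, and by an algorithm in \cite{Jacon}. We label imaginary semicuspidal modules as Muth, Nicewicz, Speyer and Sutton do \cite{MNSS}. The link with RoCK blocks used in \S\ref{rocksec} is theirs.

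The score is modelled on the formula of Biane, Bougerol and O'Connell for Pitman transforms of Littelmann paths in finite type \cite[Theorem~3.12]{BBO}, which is an extremum over the trails of Berenstein and Zelevinsky \cite{BZ}. Theorem~C is an affine analogue of that formula. Naito, Sagaki and Saito realized the crystal $B(\infty)$ by functions on Maya diagrams \cite{NSS}, and Muthiah interpreted these functions geometrically \cite{Muthiah}. Our recursions in Proposition~\ref{recursion} and Lemma~\ref{star} are of the same kind as their crystal operators, which go back to Anderson and Mirkovi\'c. Muthiah reported computations for $e=2$ suggesting that extremal weight vectors detect only the real part of the PBW data, and asked for an explicit passage to the full data. In our setting, cores detect the real part, and Theorem~B exhibits non-cores that detect the imaginary part. The interpretation of polytope data as dimensions of homomorphism spaces \cite{BaK,BKT} guided the choice of these frames, but is not used in the proofs.

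\begin{example}\label{introex}
Let $e=3$, and suppose that the three smallest roots are $\alpha_1\prec\alpha_1+\alpha_2\prec\alpha_2$. Take the partition $(2,1)$ with charge $0$. In its first three rows, $(H_0,H_1,H_2)$ takes the values
\[
(-1,0,0),\qquad(-1,-1,1),\qquad(0,-1,0),
\]
and no lower row has a positive entry. For $\beta=\alpha_{0,2}=\alpha_1+\alpha_2$ we may take $B=\{3,4,\dots\}$. No node can be added to $B$ or to $B\cup\{2\}$. Only one node, of residue $1$, can be added to $B\cup\{0,2\}$, so this frame also has score $0$. To $B\cup\{0\}$ we can add a horizontal domino with residues $1,2$, and the best filling labels it by rows $1,2$, for a score of $1$. Hence $K_\beta=1$, and $D^{(2,1)}$ has root partition $(\alpha_0\mid\alpha_1+\alpha_2)$. The cuspidal Kostant tiling of $(2,1)$ gives the strictly larger $(\alpha_0\mid\alpha_2\mid\alpha_1)$.
\end{example}

\section{Frames and fillings}\label{framesec}

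This section is purely combinatorial. We write $[P]$ for $1$ or $0$ according as the statement $P$ is true or false, and put $t_+=\max(t,0)$. Congruences are modulo $e$. The symmetric form $(\,,\,)$ on the root lattice is given by the Cartan matrix, and $s_i$ is the reflection in $\alpha_i$.

\subsection{Frames}
A \emph{node} is an element $u=(u_1,u_2)$ of $\N=\Z\times\Z$, with $u_1$ increasing southward and $u_2$ eastward. It lies on the diagonal $u_2-u_1$, and its residue $\res u$ is this number modulo $e$. Adjacent nodes have different residues. We write $u\searrow v$ if $u_1\leq v_1$ and $u_2\leq v_2$, and we put $\cont(\tau)=\sum_{u\in\tau}\alpha_{\res u}$.

\begin{definition}
A \emph{frame} is a nonempty proper subset $F\subset\N$ such that $u\searrow v\in F$ implies $u\in F$, and which has only finitely many addable and removable nodes. We write $\Add_iF$ and $\Rem_iF$ for the sets of those of residue $i$. For frames $F,G$ we write $F\leq G$ if $F\subseteq G$ and $G\setminus F$ is finite.
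\end{definition}

The \emph{bead set} $B$ of $F$ consists of the diagonals of those nodes of $F$ whose eastern neighbour is not in $F$. The other integers are \emph{gaps}. Every subset of $\Z$ with finitely many changes between beads and gaps is the bead set of a frame. This frame is unique up to translation along the diagonals, which will never matter, so we identify $F$ with $B$.

Let $x<y$. An addable ribbon on the diagonals $x+1,\dots,y$ corresponds to a bead at $x$ and a gap at $y$. It has content $\alpha_{x,y}$, and adding it moves the bead from $x$ to $y$. A removable ribbon corresponds in the same way to a gap at $x$ and a bead at $y$.

Define a linear functional by $\theta_F(\alpha_i)=|\Add_iF|-|\Rem_iF|$. Then
\begin{align}
\theta_F(\alpha_{x,y})&=\sum_{s\in\Z}\big([x+se\in B]-[y+se\in B]\big),\label{thetabeads}\\
\theta_G(\alpha_i)&=\theta_F(\alpha_i)-(\alpha_i,\cont(G\setminus F))\qquad(F\leq G).\label{thetaadd}
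\end{align}
Let $s_iF$ be obtained from $F$ by adding $\Add_iF$ and removing $\Rem_iF$. On beads this interchanges the positions $z-1$ and $z$ for all $z\equiv i$. Thus $\theta_{s_iF}=\theta_F\circ s_i$. Moreover, for a real root $\beta\neq\alpha_i$, the frame $F$ has an addable (resp.\ removable) ribbon of content $\beta$ if and only if $s_iF$ has one of content $s_i\beta$.

\subsection{Multipartitions}
Fix a multicharge $(c_1,\dots,c_\ell)\in\Z^\ell$ and a multipartition $\blam=(\lambda^{(1)},\dots,\lambda^{(\ell)})$. The node in row $a$ and column $b$ of $\lambda^{(m)}$ has residue $c_m+b-a$. Choose $N\geq|\blam|+2$. The \emph{rows} of $\blam$ are the first $N$ rows of each component, empty or not. We draw $\lambda^{(1)}$ at the top, and write $p\geq q$ if row $p$ is weakly above row $q$.

Let $S_i(p)$ be the number of removable $i$-nodes minus the number of addable $i$-nodes of $\blam$ in the rows $q\leq p$. The usual signature rule takes the following form. We have $\eps_i(\blam)=\max_pS_i(p)\geq0$. If the highest row attaining this maximum is not the top row, then the row just above it has an addable $i$-node, and $\tf_i$ adds that node. Otherwise $\tf_i\blam$ is undefined. The operator $\te_i$ is inverse to $\tf_i$, and is defined when $\eps_i(\blam)>0$. A multipartition is \emph{Kleshchev} if it is obtained from the empty one by applying operators $\tf_i$.

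Erasing all rows above $p$, and keeping residues, leaves a multipartition $\blam[p]$ with top row $p$. The \emph{balance} $H(p)=H^\blam(p)\in\Z^{\Z_e}$ is the vector whose $i$th entry is the number of removable $i$-nodes minus the number of addable $i$-nodes of $\blam[p]$. For any vector $H$, we write $H+\alpha_i$ for the vector with entries $H_j+(\alpha_i,\alpha_j)$.

\begin{lemma}\label{signature}
Let $\eps=\eps_i(\blam)$. Then $H_i(q)\leq\eps$ for all rows $q$. Suppose that $\tf_i$ adds a node in row $p$, and let $p^-$ be the row just below $p$. Then:
\begin{enumerate}
\item $H_i(p^-)=\eps$, $H_i(p)=\eps-1$, and $H_i(q)\leq\eps-1$ for all $q\geq p$;
\item $H^{\tf_i\blam}(q)$ equals $H^\blam(q)+\alpha_i$ for $q\geq p$, and equals $H^\blam(q)$ for $q<p$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $H_i(q)=S_i(q)-1$ if the first vacant node of row $q$ has residue $i$ and is not addable to $\blam$, and $H_i(q)=S_i(q)$ otherwise. The first case does not occur for $q=p$. If it occurred for $q=p^-$, the two rows would have equal length, and the addable node in row $p$ would have residue $i+1$. So the first claim and (i) follow from the signature rule. For (ii), note that adding an $i$-node to a multipartition raises the number of removable $j$-nodes minus the number of addable $j$-nodes by $(\alpha_i,\alpha_j)$.
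\end{proof}

\subsection{Fillings}
\begin{definition}
A \emph{$\blam$-filling} of a frame $F$ consists of a frame $G\geq F$ and a map $T$ from $G\setminus F$ to the rows of $\blam$, such that $u\searrow v$ implies $T(u)\geq T(v)$. Its \emph{value} is $\sum_{u\in G\setminus F}H_{\res u}(T(u))$. The \emph{score} $r_F(\blam)$ is the supremum of these values. We write $r(\blam)$ for the function $F\mapsto r_F(\blam)$.
\end{definition}

We study scores through operators on functions $V$ from frames to $\Z\cup\{+\infty\}$. For a vector $H$, put $H(\tau)=\sum_{u\in\tau}H_{\res u}$. For $\kappa\in\Z$, define
\begin{align*}
(Y_HV)(F)&=\sup_{G\geq F}\big(V(G)+H(G\setminus F)\big),\\
(Y_{i,\kappa}V)(F)&=\max_{J\subseteq\Add_iF}\big(V(F\cup J)+\kappa|J|\big),\\
(X_{i,\kappa}V)(F)&=\theta_F(\alpha_i)+\max_{J\subseteq\Rem_iF}\big(V(F\setminus J)-\kappa|J|\big).
\end{align*}
We allow entries $H_j=-\infty$, meaning that no $j$-node may be added. Then $Y_{i,\kappa}$ is a special case of $Y_H$. If $p_1<\cdots<p_s$ are the rows of $\blam$, then
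\begin{equation}\label{product}
r(\blam)=Y_{H(p_s)}\cdots Y_{H(p_1)}0.
\end{equation}

\subsection{Results on scores}
Say that $V$ has \emph{$i$-slope} $\kappa$ if $V(F)=V(F\cup\{u\})+\kappa$ for all frames $F$ and all $u\in\Add_iF$.

\begin{lemma}\label{operators}
Let $u\in\Add_iF$.
\begin{enumerate}
\item If $H_i\leq\kappa$, then $X_{i,\kappa}Y_H=Y_{H+\alpha_i}X_{i,\kappa}$.
\item If $V$ has $i$-slope $\kappa$, then $X_{i,\kappa-1}V=Y_{i,\kappa+1}V$.
\item We have $(Y_HV)(F)\geq(Y_HV)(F\cup\{u\})+H_i$.
\item If $V$ is obtained from $0$ by applying operators $Y_H$ with $H_i\leq\kappa$, where $\kappa\geq0$, then $V(F)\leq V(F\cup\{u\})+\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $G\leq G'$ and $G'\setminus G$ consists of $i$-nodes, then $G'\setminus G\subseteq\Rem_iG'$. Apply both sides to $V$, evaluate at $F$, and subtract $\theta_F(\alpha_i)$. The left side becomes the supremum of
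\[
V(G)+H(G\setminus F')-\kappa|F\setminus F'|
\]
over $F'\leq F,G$ such that $F\setminus F'$ consists of $i$-nodes. By \eqref{thetaadd}, the right side becomes the supremum of
\[
V(G)+H(G'\setminus F)-\kappa|G'\setminus G|
\]
over $G'\geq F,G$ such that $G'\setminus G$ consists of $i$-nodes. In both, a frame $G$ differing from $F$ in finitely many nodes occurs exactly when $F\setminus G$ consists of $i$-nodes. Since $H_i\leq\kappa$, the best choices are $F'=F\cap G$ and $G'=F\cup G$. Both give $V(G)+H(G\setminus F)-\kappa|F\setminus G|$.

(ii) Both functions take the value $V(F)+|\Add_iF|$ at $F$.

(iii) Any $G\geq F\cup\{u\}$ also satisfies $G\geq F$.

(iv) Consider a chain of frames that starts at $F$, and replace each of its terms by its union with $\{u\}$. If the chain never added $u$, the value is unchanged. Otherwise it drops by at most $\kappa$.
\end{proof}

\begin{proposition}\label{recursion}
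The scores $r_F(\blam)$ are finite and independent of $N$. They all vanish if $\eps_i(\blam)=0$ for every $i$. Whenever $\tf_i\blam$ is defined,
\[
r(\tf_i\blam)=X_{i,\,\eps_i(\blam)-1}\,r(\blam).
\]
\end{proposition}
\begin{proof}
If every $\eps_i(\blam)$ is zero, then no balance has a positive entry, and the empty filling is optimal.

Now use the notation of Lemma~\ref{signature}, and let $V$ be the part of the product \eqref{product} coming from the rows $q\leq p^-$. By Lemma~\ref{operators}(iii),(iv), the function $V$ has $i$-slope $\eps$. Let $p=q_1<\cdots<q_t$ be the other rows, and put $H'=H^{\tf_i\blam}$. Lemmas~\ref{signature} and~\ref{operators}(i),(ii) give
\[
X_{i,\eps-1}r(\blam)=Y_{H'(q_t)}\cdots Y_{H'(q_1)}X_{i,\eps-1}V=Y_{H'(q_t)}\cdots Y_{H'(q_1)}Y_{i,\eps+1}V.
\]
Since $H'_i(q_1)=\eps+1$, we have $Y_{H'(q_1)}Y_{i,\eps+1}=Y_{H'(q_1)}$. So the right side is $r(\tf_i\blam)$. Finiteness and independence of $N$ follow by induction on $|\blam|$.
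\end{proof}

\subsection{Main theorem on Kleshchev multipartitions}
\begin{theorem}\label{mainklesh}
Let $\blam^\circ$ be obtained from $\blam$ by applying operators $\te_i$ for as long as possible. Then $\cont(\blam)-\cont(\blam^\circ)=\sum_{i=0}^{e-1}r_{Q_i}(\blam)\alpha_i$. In particular, $\blam$ is Kleshchev if and only if $\sum_{i=0}^{e-1}r_{Q_i}(\blam)=|\blam|$.
\end{theorem}
\begin{proof}
The frame $Q_i$ has no removable node, and its only addable node has residue $i$. By Proposition~\ref{recursion}, we have $r_{Q_i}(\blam^\circ)=0$, and applying $\tf_j$ raises $r_{Q_i}$ by $[i\equiv j]$. This proves the formula. It shows that $|\blam^\circ|$ is independent of all choices, so $\blam$ is Kleshchev exactly when $\blam^\circ$ is empty.
\end{proof}

\section{Convex preorders and KLR algebras}\label{klrsec}

We collect the published results that we need, and then transfer scores to simple modules.

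\subsection{Convex preorders}
A \emph{convex preorder} is a total preorder $\succeq$ on $\Phi_+$ with two properties. First, $\beta\succeq\gamma$ and $\beta+\gamma\in\Phi_+$ imply $\beta\succeq\beta+\gamma\succeq\gamma$. Second, distinct roots are equivalent exactly when both are multiples of $\delta$. A smallest or largest root, if it exists, is simple.

Let $\theta,\psi$ be real linear functionals with $\psi>0$ on $\Phi_+$, such that non-proportional roots have different ratios $\theta/\psi$. Declaring $\gamma\prec\gamma'$ when $\gamma$ has the larger ratio defines a convex preorder, the \emph{slope preorder} of $\theta/\psi$.

Suppose that $\alpha_i$ is the smallest root for $\succeq$. The \emph{reflected} preorder $\succeq^{s_i}$ has $\alpha_i$ as its largest root, and $s_i\gamma\succeq^{s_i}s_i\gamma'$ if and only if $\gamma\succeq\gamma'$, for $\gamma,\gamma'\neq\alpha_i$. It is convex, and every convex preorder with largest root $\alpha_i$ arises in this way \cite[\S1.2]{TW}.

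\subsection{Root partitions}
Let $R_\omega$ be the KLR algebra of content $\omega$ \cite{KL}. Modules are finite-dimensional and graded, and we ignore grading shifts. A \emph{word} of a module is a residue sequence whose idempotent acts nontrivially. The words of an induction product $M\circ M'$ are the shuffles of words of $M$ and $M'$, and the character of a module determines its composition factors \cite{KL}.

An $R_{m\beta}$-module is \emph{semicuspidal} if, in each of its words, the content of every initial segment is a sum of roots $\preceq\beta$, and the content of every final segment is a sum of roots $\succeq\beta$.

\smallskip\noindent\textbf{(K1)} \cite{Kl,TW,KM}. For real $\beta$ there is one simple semicuspidal $R_{m\beta}$-module for each $m$. Let $\beta_1\succ\cdots\succ\beta_t$ be real roots or $\delta$, and let $L_s$ be a simple semicuspidal module of content $K_{\beta_s}\beta_s$. Then $L_1\circ\cdots\circ L_t$ has a simple head $L$, and the restriction of $L$ to the corresponding parabolic subalgebra is $L_1\boxtimes\cdots\boxtimes L_t$. Every simple module arises from exactly one such sequence, its \emph{semicuspidal decomposition}.

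\smallskip
The cuspidal ribbon of content $\delta$ on the diagonals $x+1,\dots,x+e$ steps north from diagonal $z$ if $\alpha_{x,z}\succ\delta$, and east otherwise \cite{ADMPSS}. Let $\zeta_j$ be the one with $j+1$ rows. To \emph{dilate} a partition by $\zeta_j$, replace each node by a copy of $\zeta_j$. The copy for the eastern (resp.\ northern) neighbour of a node $u$ begins immediately east (resp.\ north) of the northeast end of the copy for $u$. For $\bnu=(\nu^{(1)},\dots,\nu^{(e-1)})$, let $\zeta(\bnu)$ be a skew diagram whose components are the dilations of the $\nu^{(j)}$ by $\zeta_j$.

\smallskip\noindent\textbf{(K2)} \cite[Theorems~A and~B]{MNSS}. The skew Specht module $S^{\zeta(\bnu)}$ is semicuspidal and has a simple head $L(\bnu)$. The $L(\bnu)$ with $|\bnu|=d$ form a complete and irredundant list of the simple semicuspidal $R_{d\delta}$-modules.

\smallskip
The \emph{root partition} $(K,\bnu)$ of a simple module records the multiplicities $K_\beta$ and the imaginary factor $L(\bnu)$ of its semicuspidal decomposition.

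\subsection{Crystal operators}
Let $L(i)$ be the simple $R_{\alpha_i}$-module. Let $\tf_iL$ and $\tf_i^*L$ be the heads of $L\circ L(i)$ and $L(i)\circ L$. These operators identify the simple modules with the crystal $B(\infty)$ and its starred structure \cite{LV}. We use the usual notation $\te_i,\te_i^*,\eps_i,\eps_i^*$.

\smallskip\noindent\textbf{(K3)} \cite[Theorem~2.2.1]{Kash}. Fix $i$. Attach to $L$ the pair $(a,L')$ with $L=(\tf_i^*)^aL'$ and $\eps_i^*(L')=0$, and put $\kappa=a+(\alpha_i,\cont L')$. Then $\eps_j(L)=\eps_j(L')$ for $j\neq i$, and $\eps_i(L)=\max(\eps_i(L'),\kappa)$. The pair attached to $\tf_jL$ is $(a,\tf_jL')$ if $j\neq i$ or $\kappa<\eps_i(L')$, and is $(a+1,L')$ otherwise.

\smallskip\noindent\textbf{(K4)} \cite[\S2]{TW}. If $\alpha_i$ is the smallest root, then $K_{\alpha_i}=\eps_i(L)$, and $\tf_i$ raises $K_{\alpha_i}$ by one and preserves the other semicuspidal factors. If $\alpha_i$ is the largest root, the same holds for $\eps_i^*$ and $\tf_i^*$.

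\smallskip\noindent\textbf{(K5)} \cite[\S1.1 and \S2]{TW}. For $\eps_i(L)=0$, the \emph{Saito reflection} $\sigma_iL$ is obtained from $\tf_i^aL$, for $a\gg0$, by applying $\te_i^*$ as often as possible. It is a bijection from the simple modules with $\eps_i=0$ to those with $\eps_i^*=0$, and it acts by $s_i$ on contents. If $\alpha_i$ is smallest for $\succeq$ and $L$ has semicuspidal decomposition $(L_1,\dots,L_t)$, then $\sigma_iL$ has semicuspidal decomposition $(\sigma_iL_1,\dots,\sigma_iL_t)$ for $\succeq^{s_i}$.

\subsection{Specht modules}\mbox{}

\smallskip\noindent\textbf{(K6)} \cite{Ariki,BK}, and \cite{EM} over an arbitrary field. The modules $D^\blam$, for Kleshchev $\blam$, are the distinct simple modules of the cyclotomic quotients defined by the multicharge. The map $\blam\mapsto D^\blam$ commutes with $\te_i$ and preserves $\eps_i$. Every simple module lies in its image for some multicharge. In level one, the Kleshchev partitions are the $e$-restricted ones, $[S^\mu:D^\mu]=1$, and $[S^\mu:D^{\mu'}]\neq0$ implies that $\mu$ dominates $\mu'$.

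\smallskip\noindent\textbf{(K7)} \cite{Muth}, \cite[\S8]{ADMPSS}. The character of a skew Specht module $S^\tau$ is the sum of the residue sequences of the standard tableaux of $\tau$. The module $\Res_{\omega,\omega'}S^\mu$ is filtered by the modules $S^\rho\boxtimes S^{\mu/\rho}$ with $\rho\subseteq\mu$ of content $\omega$. Some simple factor of $S^\tau$ has the Kostant partition of the cuspidal Kostant tiling of $\tau$. The tiles are ribbons, and some tile of smallest content is removable from $\tau$.

\subsection{Scores of simple modules}
Put $r(D^\blam)=r(\blam)$. By (K6), Proposition~\ref{recursion} and induction on height, this depends only on the module and not on the multicharge. The simple $R_0$-module has score $0$, and for every simple $L$ we have
\begin{equation}\label{modrec}
r(\tf_iL)=X_{i,\,\eps_i(L)-1}\,r(L).
\end{equation}

\begin{lemma}\label{star}
In the notation of \textup{(K3)}, we have $r(L)=Y_{i,\kappa}\,r(L')$.
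\end{lemma}
\begin{proof}
This is clear for the simple $R_0$-module. We show that it passes from $L$ to $\tf_jL$.

Suppose that $j\neq i$ or $\kappa<\eps_i(L')$. Then $\eps_j(L)=\eps_j(L')$, and \eqref{modrec} and Lemma~\ref{operators}(i) give
\[
r(\tf_jL)=X_{j,\,\eps_j(L')-1}Y_{i,\kappa}\,r(L')=Y_{i,\,\kappa+(\alpha_i,\alpha_j)}\,r(\tf_jL'),
\]
as required. Otherwise $j=i$ and $\eps_i(L)=\kappa$. Lemma~\ref{operators}(iii), applied to $Y_{i,\kappa}\,r(L')$, and Lemma~\ref{operators}(iv), applied to \eqref{product}, show that $r(L)$ has $i$-slope $\kappa$. By Lemma~\ref{operators}(ii),
\[
r(\tf_iL)=Y_{i,\kappa+1}Y_{i,\kappa}\,r(L')=Y_{i,\kappa+1}\,r(L').\qedhere
\]
\end{proof}

\begin{proposition}\label{rules}
Let $F$ be a frame with no removable $i$-node, and let $L$ be simple. Then:
\begin{enumerate}
\item $r_F(\tf_iL)=r_F(L)+\theta_F(\alpha_i)$;
\item $r_{s_iF}(\tf_i^*L)=r_{s_iF}(L)$;
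\item if $\eps_i(L)=0$, then $r_{s_iF}(\sigma_iL)=r_F(L)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (i) is a case of \eqref{modrec}. The frame $G=s_iF$ has no addable $i$-node, so (ii) follows from Lemma~\ref{star}.

For (iii), we claim that for all $a\geq1$ and all frames $G'$,
\[
r_{G'}(\tf_i^aL)=a\,\theta_{G'}(\alpha_i)+\max_{J\subseteq\Rem_iG'}\big(r_{G'\setminus J}(L)+a|J|\big).
\]
For $a=1$ this is \eqref{modrec}. Applying $X_{i,a-1}$ to the right side and using \eqref{thetaadd} gives
\[
(a+1)\theta_{G'}(\alpha_i)+\max_{J'\subseteq J\subseteq\Rem_iG'}\big(r_{G'\setminus J}(L)+a|J|+|J'|\big),
\]
and the claim follows by induction. Take $G'=G$ and $a\gg0$. The maximum is then attained at $J=\Rem_iG$, and $\theta_G(\alpha_i)=-|\Rem_iG|$. Hence $r_G(\tf_i^aL)=r_F(L)$. By (ii), the left side equals $r_G(\sigma_iL)$.
\end{proof}

\begin{remark}
Let $L$ have height $n$. By Lemma~\ref{star}, $r(L)$ is obtained from $0$ by at most $n$ operators $Y_{i,\kappa}$. So if the addable and removable nodes of $F$ lie on diagonals in $[z_0,z_1]$, then $r_F(L)$ is unchanged when we delete all beads below $z_0-n-1$ and fill all gaps above $z_1+n$. Only finitely many nodes can be added to the resulting frame. Thus every score in Theorems~A and~B is a maximum over the fillings of a finite shape.
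\end{remark}

\section{Real roots}

\subsection{Support functions}
For a simple module $L$ and a real linear functional $\theta$, let $w_L(\theta)$ be the maximum of $\theta$ on the contents of final segments of words of $L$, the empty segment included. This is a support function of the character polytope of \cite{TW}. It does not involve the preorder.

\begin{lemma}\label{adapted}
Let $L$ have height $n$ and Kostant partition $K$. Suppose that there are no roots $\gamma\prec\gamma'$ of height at most $n$ with $\theta(\gamma)<0<\theta(\gamma')$. Then $w_L(\theta)=\sum_\gamma K_\gamma\,\theta(\gamma)_+$.
\end{lemma}
\begin{proof}
We consider only roots of height at most $n$. For each $\gamma$, either $\theta\geq0$ on all roots $\preceq\gamma$, or $\theta\leq0$ on all roots $\succeq\gamma$. Take a word of the semicuspidal factor of content $K_\gamma\gamma$. In the first case $\theta\geq0$ on its initial segments, so $\theta\leq K_\gamma\theta(\gamma)$ on its final segments. In the second case $\theta\leq0$ on its final segments. Every word of $L$ is a shuffle of words of the factors, which proves the upper bound.

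For the lower bound, we may assume that some $\gamma$ has $K_\gamma\theta(\gamma)>0$. Let $\gamma_0$ be the largest such root. By (K1), some word of $L$ has a final segment of content $\sum_{\gamma\preceq\gamma_0}K_\gamma\gamma$, and this segment attains the bound.
\end{proof}

\begin{lemma}\label{wrules}
Suppose that $\theta(\alpha_i)\geq0$. Then:
\begin{enumerate}
\item $w_{\tf_iL}(\theta)=w_L(\theta)+\theta(\alpha_i)$;
\item $w_{\tf_i^*L}(\theta\circ s_i)=w_L(\theta\circ s_i)$;
\item if $\eps_i(L)=0$, then $w_{\sigma_iL}(\theta\circ s_i)=w_L(\theta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By continuity we may assume that $\theta(\alpha_i)>0$. Choose $\psi>0$ with $\psi(\alpha_i)$ so small that $\theta/\psi$ is strictly largest at $\alpha_i$. After perturbing $\theta$, we obtain a slope preorder with smallest root $\alpha_i$. Lemma~\ref{adapted} applies to $\theta$ with this preorder, and to $\theta\circ s_i$ with its reflection. The three statements now follow from (K4) and (K5).
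\end{proof}

\subsection{Cores}
A \emph{runner} is a residue class in $\Z$. A frame is a \emph{core} if its beads form a ray on each runner, and all these rays point in the same direction. The beads of a core on any two adjacent runners are nested. So for each $i$, a core has no addable $i$-node or no removable $i$-node. If $F$ is a core, so is $s_iF$.

\begin{proposition}\label{cores}
If $F$ is a core, then $r_F(L)=w_L(\theta_F)$ for every simple $L$.
\end{proposition}
\begin{proof}
Suppose first that the rays point upward. Then only finitely many nodes can be added to $F$, and we use induction on their number. If $F$ has no addable node, both sides are zero. Otherwise $F$ has an addable $i$-node for some $i$, and hence no removable $i$-node. Parts (i) and (iii) of Proposition~\ref{rules} and Lemma~\ref{wrules} reduce the claim for $F$ to the claim for the larger core $s_iF$.

Suppose that the rays point downward. We use induction on the number of nodes that can be successively removed from $F$. If $F$ has no removable node, then both sides equal $\theta_F(\cont L)$, by part (i) of the same two results. Otherwise $F$ has a removable $i$-node for some $i$, and the smaller core $s_iF$ has none. Apply parts (ii) and (iii) to $s_iF$. By (ii) we may assume that $\eps_i^*(L)=0$, so that $L=\sigma_iL'$ for some $L'$. By (iii) and induction,
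\[
r_F(L)=r_{s_iF}(L')=w_{L'}(\theta_{s_iF})=w_L(\theta_F).\qedhere
\]
\end{proof}

\subsection{Main theorem, real version}
Let $\beta=\alpha_{x,y}$ be a real root, and let $n\geq1$. A \emph{separator} for $\beta$ is a real linear functional $\varphi$ that vanishes on $\beta$ and on no other positive root, and satisfies
\[
\varphi(\gamma)>0\iff\gamma\prec\beta\qquad(\gamma\in\Phi_+,\ \height\gamma\leq n).
\]
Separators exist. Indeed, the cones spanned by the roots $\succeq\beta$ and by the roots $\prec\beta$ meet only in $0$ \cite[Lemma~3.1]{Kl}, and the same holds for the reversed preorder. So a hyperplane through $\beta$ strictly separates any finitely many roots $\prec\beta$ from any finitely many roots $\succ\beta$, as in \cite[\S1.2]{TW}. A generic small perturbation of it through $\beta$ contains no other positive root.

Choose a separator, and put
\begin{equation}\label{Bbeta}
B=\{z<x\mid\varphi(\alpha_{z,x})>0\}\cup\{z>x\mid\varphi(\alpha_{x,z})<0\}.
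\end{equation}

\begin{theorem}\label{mainreal}
Let $\blam$ be a Kleshchev multipartition with $n$ nodes, and let $(K,\bnu)$ be the root partition of $D^\blam$. With $\beta$ and $B$ as above,
\[
K_\beta=r_{B\cup\{x\}}(\blam)+r_{B\cup\{y\}}(\blam)-r_B(\blam)-r_{B\cup\{x,y\}}(\blam).
\]
\end{theorem}
\begin{proof}
Define $f:\Z\to\mathbb{R}$ by $f(x)=0$ and $f(v)-f(u)=\varphi(\alpha_{u,v})$ for $u<v$. Then $B=\{z\mid f(z)<0\}$, and $f$ vanishes only at $x$ and $y$. Let $F$ be one of the four bead sets in the statement. If $f(u)<f(v)$ and $v\in F$, then $u\in F$. Since $\varphi(\delta)\neq0$, it follows that $F$ is a core.

By \eqref{thetabeads} it also follows that, among roots of height at most $n$, we have $\theta_F\geq0$ on those $\prec\beta$ and $\theta_F\leq0$ on those $\succ\beta$. Moreover $\theta_F(\beta)=[x\in F]-[y\in F]$. Proposition~\ref{cores} and Lemma~\ref{adapted} give
\[
r_F(\blam)=\sum_{\gamma\prec\beta}K_\gamma\,\theta_F(\gamma)+[F=B\cup\{x\}]\,K_\beta.
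\]
By \eqref{thetabeads} again, $\theta_{B\cup\{x\}}+\theta_{B\cup\{y\}}=\theta_B+\theta_{B\cup\{x,y\}}$. So the sums over $\gamma$ cancel.
\end{proof}

\section{Imaginary roots}

We construct frames that look like cores on a small scale. Real roots contribute linearly to their scores, which reduces Theorem~B to a calculation in one RoCK block of level one.

\subsection{Test frames}
By convexity, whether $\alpha_{x,y}\succ\delta$ depends only on the residues of $x$ and $y$. If $x\equiv z\not\equiv y$, then exactly one of $\alpha_{x,y},\alpha_{y,z}$ is $\succ\delta$. Also, $\alpha_{x,y},\alpha_{y,z}\succ\delta$ implies $\alpha_{x,z}\succ\delta$. Hence there is a unique ordering $t_0,\dots,t_{e-1}$ of the runners such that
\begin{equation}\label{chamber}
\alpha_{x,y}\succ\delta\iff b<a\qquad(x\equiv t_a,\ y\equiv t_b).
\end{equation}
\emph{Tier} $m$ is the interval $[me,me+e-1]$. Words such as ``higher'' and ``down'' refer to the usual order on $\Z$. A tier of a bead set has \emph{type} $s\in[0,e]$ if its beads lie exactly on the runners $t_0,\dots,t_{s-1}$.

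\begin{definition}\label{testframe}
Fix $n\geq1$ and put $M=(n+e)^2$. Let $C$ be the core whose beads on runner $t_a$ lie exactly in the tiers $m\geq5aM$. For $1\leq j<e$ and $0\leq k\leq n$, obtain $F(j,k)$ from $C$ as follows. Move the $k$ lowest beads on runner $t_j$ down by $4M$ tiers, and move the $k$ highest gaps on runner $t_{j-1}$ up by $4M$ tiers.
\end{definition}

Read from low to high, the tiers of $F(j,k)$ form runs of types
\begin{equation}\label{runs}
0,\ \dots,\ j-1,\ j,\ \underbrace{j+1}_{\text{bump}},\ \underbrace{j}_{I},\ \underbrace{j-1}_{\text{dip}},\ j,\ j+1,\ \dots,\ e.
\end{equation}
The bump and the dip have $k$ tiers each. The other runs, including the middle run $I$, have at least $M$ tiers. If $k=0$, we take $I$ to be the tiers $m$ with $M\leq m-5(j-1)M<4M$. Beads have moved only along runners, so \eqref{thetabeads} gives $\theta_{F(j,k)}=\theta_C$.

\begin{lemma}\label{local}
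Among ribbons of height at most $eM$, those addable to $F(j,k)$ have content $\preceq\delta$, and those removable from $F(j,k)$ have content $\succeq\delta$.
\end{lemma}
\begin{proof}
Take a bead on runner $t_a$ and a gap on runner $t_b$, at distance at most $eM$. Their tiers are at most $M$ apart, so by \eqref{runs} the types $s,s'$ of these tiers differ by at most one. Hence $a\leq s-1\leq s'\leq b$, and \eqref{chamber} applies.
\end{proof}

\subsection{Removing real roots}
\begin{lemma}\label{peel}
Let $\beta_1,\dots,\beta_m$ be real roots. Let $L$ be simple with Kostant partition $K$, and let $L^\circ$ be the simple module obtained by deleting the factors for $\beta_1,\dots,\beta_m$ from its semicuspidal decomposition.
\begin{enumerate}
\item If these are the $m$ smallest roots, and none is the content of a removable ribbon of $F$, then $r_F(L)=r_F(L^\circ)+\sum_{s=1}^mK_{\beta_s}\theta_F(\beta_s)$.
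\item If these are the $m$ largest roots, and none is the content of an addable ribbon of $F$, then $r_F(L)=r_F(L^\circ)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $m$, for all preorders at once. The case $m=0$ is trivial.

(i) Let $\beta_1=\alpha_i$ be the smallest root. By (K4) and Proposition~\ref{rules}(i), we may assume that $K_{\beta_1}=0$. By Proposition~\ref{rules}(iii), we may then replace $F,L,L^\circ$ by $s_iF,\sigma_iL,\sigma_iL^\circ$. The $m-1$ smallest roots for $\succeq^{s_i}$ are $s_i\beta_2,\dots,s_i\beta_m$, and $s_iF$ has no removable ribbon with one of these contents. By (K5), $\sigma_iL^\circ$ arises from $\sigma_iL$ by deleting the corresponding factors. Since $\theta_{s_iF}(s_i\beta_s)=\theta_F(\beta_s)$, the inductive hypothesis gives the result.

(ii) Let $\beta_1=\alpha_i$ be the largest root. The frame $s_iF$ has no removable $i$-node. By (K4) and Proposition~\ref{rules}(ii), we may assume that $K_{\beta_1}=0$. By Proposition~\ref{rules}(iii), we may replace $F,L,L^\circ$ by $s_iF,\sigma_i^{-1}L,\sigma_i^{-1}L^\circ$. Now apply (K5) and induction, using the preorder whose reflection is $\succeq$.
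\end{proof}

In a general preorder, a real root can have infinitely many roots on both sides. We therefore change the preorder. Choose real numbers $\eta_0,\dots,\eta_{e-1}$, linearly independent over $\mathbb{Q}$, with $\eta_a$ very close to $a$. Define a linear functional by
\[
\varphi_0(\alpha_{x,y})=\eta_b-\eta_a\qquad(x\equiv t_a,\ y\equiv t_b).
\]
By \eqref{chamber}, $\varphi_0$ is positive on the roots $\prec\delta$, zero on $\delta$, and negative on the roots $\succ\delta$. Let $\succeq_0$ be the slope preorder of $\varphi_0/\height$. It has the same roots above $\delta$ as $\succeq$, and hence the same modules $L(\bnu)$. The values of $|\varphi_0|$ on two real roots have ratio less than $e$. Therefore
\begin{equation}\label{slopeheight}
\height\gamma\leq e\height\beta\qquad\text{if }\ \gamma\preceq_0\beta\prec_0\delta\ \text{ or }\ \gamma\succeq_0\beta\succ_0\delta.
\end{equation}

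\begin{lemma}\label{samechamber}
A simple module $L$ has the same imaginary label $\bnu$ for $\succeq$ and for $\succeq_0$.
\end{lemma}
\begin{proof}
Let $L$ be the head of $\Delta_+\circ L(\bnu)\circ\Delta_-$, where $\Delta_+$ and $\Delta_-$ are the products of its factors for the roots $\succ\delta$ and $\prec\delta$. Let $\omega_\pm$ be their contents, and put $d=|\bnu|$. The functional $\varphi_0$ is negative on nonempty final segments of words of $\Delta_+$, nonpositive on final segments of words of $L(\bnu)$, and positive on nonempty initial segments of words of $\Delta_-$.

Consequently, in a shuffle of three such words, a final segment of content $\omega_-$ or $d\delta+\omega_-$ contains every letter from $\Delta_-$ and none from $\Delta_+$. So the restriction of the product to $R_{\omega_+}\otimes R_{d\delta}\otimes R_{\omega_-}$ has the character of $\Delta_+\boxtimes L(\bnu)\boxtimes\Delta_-$. The restriction of $L$ is nonzero by (K1). It therefore has a simple submodule $L_+\boxtimes L(\bnu)\boxtimes L_-$, where $L_\pm$ is a composition factor of $\Delta_\pm$. By adjointness, $L$ is a quotient of $L_+\circ L(\bnu)\circ L_-$.

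The last $\succeq_0$-semicuspidal factor of $L_+$ has the content of a final segment, so all factors of $L_+$ belong to roots $\succ_0\delta$. Likewise all factors of $L_-$ belong to roots $\prec_0\delta$. The claim follows from (K1) for $\succeq_0$.
\end{proof}

\begin{proposition}\label{reduction}
Let $L$ have root partition $(K,\bnu)$ for $\succeq_0$, and suppose that every real root with $K_\beta>0$ has height at most $M$. Then
\[
r_{F(j,k)}(L)=r_{F(j,k)}(L(\bnu))+\sum_{\beta\prec_0\delta}K_\beta\,\theta_C(\beta).
\]
\end{proposition}
\begin{proof}
By \eqref{slopeheight}, the roots $\prec_0\delta$ that occur in $K$ lie in an initial segment consisting of roots $\prec_0\delta$ of height at most $eM$. The roots $\succ_0\delta$ that occur lie in a final segment of the same kind. Both segments are finite. By Lemma~\ref{local} we may apply both parts of Lemma~\ref{peel}.
\end{proof}

\subsection{RoCK partitions}\label{rocksec}
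Fix $d\geq1$ with $de\leq n$. For an $e$-multipartition $(\nu^{(0)},\dots,\nu^{(e-1)})$ of $d$, let $A$ be the set whose beads on runner $t_j$ lie in the tiers
\[
-2dj+\nu^{(j)}_r-r\qquad(r\geq1).
\]
Then $A=\{c+\mu_a-a\mid a\geq1\}$ for a partition $\mu$ and a charge $c$ that is independent of the multipartition. Let $\rho$ be the $e$-core obtained by making every $\nu^{(j)}$ empty. The partitions $\mu$ so constructed are all the partitions of content $\cont(\rho)+d\delta$.

Call the tiers in $[-2dj-d,-2dj+d)$ \emph{window} $j$. This window has $d$ tiers of type $j$ and $d$ tiers of type $j+1$. Tiers above all the windows have type $0$, and tiers below them have type $e$. A partition is $e$-restricted when no bead lies above $e$ consecutive gaps, so $\mu$ is $e$-restricted exactly when $\nu^{(0)}$ is empty. In that case we write $\mu=\mu(\bnu)$, with $\bnu=(\nu^{(1)},\dots,\nu^{(e-1)})$.

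The next lemma is a form of the core truncation of \cite{MNSS}. We derive it from (K2) in order to fix the labelling.

\begin{lemma}\label{rock}
The module $D^{\mu(\bnu)}$ has imaginary label $\bnu$. All real roots in its root partition are $\succ\delta$ and have height at most $M$.
\end{lemma}
\begin{proof}
The core $\rho$ is the only partition of its content, so $S^\rho$ is simple. The types of its tiers decrease weakly as we go up, so every removable ribbon of $\rho$ has content $\succ\delta$. By (K7), the Kostant partition of $S^\rho$ involves only roots $\succ\delta$. These are contents of ribbons inside $\rho$, so their heights are at most $2de^2\leq M$. Let $L_\bnu$ be the simple module whose semicuspidal decomposition is that of $S^\rho$ followed by $L(\bnu)$.

Put $\mu=\mu(\bnu)$. Moving a bead up one tier on runner $t_j$ within window $j$ passes exactly the beads on runners $t_0,\dots,t_{j-1}$. By \eqref{chamber}, it adds a copy of $\zeta_j$. If the same bead moves again, the new copy begins immediately east of the northeast end of the old one. If the next bead moves into the vacated position, the new copy ends immediately south of the southwest end of the old one. Copies from different windows are not adjacent. So $\mu/\rho$ has the same components as $\zeta(\bnu)$, and the two skew Specht modules have the same character.

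By (K7) we have $\Res_{\cont\rho,\,d\delta}S^\mu\cong S^\rho\boxtimes S^{\mu/\rho}$. By (K2), all composition factors of this module have the form $S^\rho\boxtimes L(\bnu')$, and $S^\rho\boxtimes L(\bnu)$ is one of them. Choose a simple factor $D$ of $S^\mu$ whose restriction has $S^\rho\boxtimes L(\bnu)$ as a factor. This restriction has a simple submodule $S^\rho\boxtimes L(\bnu')$, so $D=L_{\bnu'}$ by adjointness. The statement on restrictions in (K1) forces $\bnu'=\bnu$.

Thus $L_\bnu$ is a factor of $S^{\mu(\bnu)}$. By (K6), $L_\bnu=D^{\mu(g\bnu)}$, where $\mu(\bnu)$ dominates $\mu(g\bnu)$. The map $g$ is an injection of a finite partially ordered set into itself that moves every element weakly down. So it is the identity.
\end{proof}

\subsection{Scores of RoCK partitions}
Fix $\mu=\mu(\bnu)$, with bead set $A$, and fix $F=F(j,k)$. We identify row $a$ of $\mu$ with the bead $y=c+\mu_a-a$, so that higher rows are higher beads. Let $g_t(y)$ be the number of gaps $z\leq y$ of $A$ with $z\equiv t$. The partition $\mu[y]$ has bead set $A\cap(-\infty,y]$, and therefore
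\begin{equation}\label{gaps}
H_i(y)=g_{i-1}(y)-g_i(y)-[y\equiv i-1].
\end{equation}
We use this formula to define $H(y)$ for all $y\in\Z$. If $y\notin A$, then $H(y)=H(y-1)$. If $y\in A$, then
\begin{equation}\label{beadstep}
H_i(y)-H_i(y-1)=[y\equiv i]-[y\equiv i-1].
\end{equation}
In particular we may use any integer as a label, in place of the highest bead weakly below it.

\begin{lemma}\label{lower}
We have $r_F(\mu)\geq\nu^{(j)}_1+\cdots+\nu^{(j)}_k$.
\end{lemma}
\begin{proof}
We add one ribbon for each $r\leq k$ with $\nu^{(j)}_r>0$, in order of increasing $r$. Let $y$ be the $r$th highest bead of $A$ on runner $t_j$. Let $p$ be the $r$th highest bead of $F$ on runner $t_j$ in the bump, and let $q$ be the $r$th lowest gap of $F$ on runner $t_{j-1}$ in the dip. The $r$th ribbon moves a bead from $p$ to $q$. When it is added, the beads strictly between $p$ and $q$ are exactly the positions on runners $t_0,\dots,t_{j-1}$.

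Let $Z$ be the set of $z\equiv t_j$ with $p<z<q$. We add the ribbon in two stages. First, for each $z\in Z$, move the nearest bead below $z$ up to $z$, and label the added nodes by $y$. Then add the rest of the ribbon, with label $y-1$. The labels used decrease weakly throughout the process, so we obtain a filling.

If the whole ribbon had label $y-1$, then by \eqref{gaps} it would contribute
\[
g_{t_j}(y-1)-g_{t_{j-1}}(y-1)-|Z|=\nu^{(j)}_r-0-|Z|.
\]
Each bead moved in the first stage arrives on runner $t_j$ from another runner. By \eqref{beadstep}, using the label $y$ for its nodes gains $1$. So the ribbon contributes $\nu^{(j)}_r$.
\end{proof}

\begin{lemma}\label{upper}
We have $r_F(\mu)\leq\nu^{(j)}_1+\cdots+\nu^{(j)}_k$.
\end{lemma}
\begin{proof}
Fix a filling, and let $v$ be its value. We may assume that $v\geq0$. Write $a_h$ for the type of tier $h$ of $A$, and $b_m$ for the type of tier $m$ of $F$.

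\emph{Step 1: paths.} Let a clock $y$ run down through $\Z$. At time $y$, add the nodes labelled $y$ one at a time, and then lower the clock. Each bead of $F$ traces a path in the $(z,y)$-plane, where $z$ is its position. The steps are \emph{moves} $(z,y)\to(z+1,y)$ and \emph{ticks} $(z,y)\to(z,y-1)$. Call a step from $(z,y)$ \emph{charged} if $z\equiv y$, unless it is a tick and $y\in A$.

By \eqref{gaps}, a move from $(z,y)$ contributes $g_z(y)-g_{z+1}(y)-[z\equiv y]$ to $v$. Also, $g_z(y)-g_z(y')$ counts the charged ticks on a segment from $(z,y)$ down to $(z,y')$. Summing along each path, we find that $v$ is the number of charged steps when no bead moves, minus the number of charged steps in the given filling. This difference is a finite sum, since the two families of paths differ in only finitely many charged steps.

\emph{Step 2: cells.} Cell $(h,m)$ is the set of points with $y$ in tier $h$ and $z$ in tier $m$. A path that meets a cell contains exactly one point of it with $z\equiv y$. Indeed, $z-y-(m-h)e$ is at most $0$ at its first point in the cell, is at least $0$ at its last, and rises by one at each step. Two beads never tick from the same point. So in a cell of tier $h$, at most $a_h$ of the steps from points with $z\equiv y$ are uncharged.

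Let $f(h,m)$ be the number of moves from $z=me-1$ to $z=me$ made at times $y\geq he$, and put
\[
\Delta(h,m)=f(h,m)-f(h+1,m)\geq0.
\]
The number of paths entering cell $(h,m)$ by a tick is $b_m+f(h+1,m)-f(h+1,m+1)$. The number entering by a move is $\Delta(h,m)$. When no bead moves, the cell has exactly $(b_m-a_h)_+$ charged steps. Therefore
\[
v\leq-\sum_hE_h,\qquad\text{where }\ E_h=\sum_mE(h,m)
\]
and
\[
E(h,m)=\big(b_m-a_h+f(h,m)-f(h+1,m+1)\big)_+-(b_m-a_h)_+.
\]
Only finitely many $E(h,m)$ are nonzero. Indeed, $f$ vanishes for large $h$ and for large $|m|$, and cells with $h\ll0$ contain no charged steps.

\emph{Step 3: tiers.} We have $E(h,m)\geq0$ if $b_m\leq a_h$, and in all cases
\begin{equation}\label{cellbound}
E(h,m)\geq\Delta(h,m)+f(h+1,m)-f(h+1,m+1)-(a_h-b_m)_+.
\end{equation}
To bound $E_h$, we sum \eqref{cellbound} over a set $P$ containing every $m$ with $b_m>a_h$. Over an interval $[m_1,m_2)$ the two middle terms telescope to $f(h+1,m_1)-f(h+1,m_2)$. This is nonnegative if $m_2=\infty$. We make three choices of $P$, guided by \eqref{runs}.

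If $a_h\leq j$, let $P$ consist of all tiers from the first one of type $a_h$ upward, so that $P=\Z$ if $a_h=0$. The last term of \eqref{cellbound} is nonzero only in the dip, and only if $a_h=j$. Hence
\begin{equation}\label{boundone}
E_h+k\,[a_h=j]\geq\sum_{m\in I}\Delta(h,m)\geq0\qquad(a_h\leq j).
\end{equation}
If $a_h>j$, let $P$ consist of the tiers above $I$ of type at least $a_h$. This gives
\begin{equation}\label{boundtwo}
E_h\geq\sum_{m\in I}E(h,m)\geq0\qquad(a_h>j).
\end{equation}
If $a_h=j$ and $m\in I$, let $P$ consist of the tiers of type at least $j$ that lie below $m$ or above the dip. This gives
\begin{equation}\label{boundthree}
E_h\geq-f(h+1,m)\qquad(a_h=j,\ m\in I).
\end{equation}
Put $\bar E_h=E_h+k\,[a_h=j]\geq0$. Exactly $2d$ tiers of $A$ have type $j$, and $v\geq0$, so $\sum_h\bar E_h\leq2dk$.

\emph{Step 4: averaging.} Fix $h$ with $a_h=j$. Every higher tier of $A$ has type at most $j+1$. Let $q_h\leq d$ be the number of those of type $j+1$. We claim that $f(h+1,m)\leq q_h$ for some $m\in I$.

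For $h'>h$ and $m\in I$, put $D(h',m)=\Delta(h',m)$ if $a_{h'}\leq j$, and $D(h',m)=E(h',m)$ if $a_{h'}=j+1$. These numbers are nonnegative, and $\sum_{m\in I}D(h',m)\leq\bar E_{h'}$ by \eqref{boundone} and \eqref{boundtwo}. Choose $m$ with $m,m+q_h\in I$. Define
\[
m_{h+1}=m,\qquad m_{h'+1}=m_{h'}+[a_{h'}=j+1]\quad(h'>h).
\]
Since every tier in $I$ has type $j$, the definitions of $\Delta$ and $E$ give
\[
f(h',m_{h'})-f(h'+1,m_{h'+1})\leq[a_{h'}=j+1]+D(h',m_{h'}).
\]
Summing over $h'>h$ yields $f(h+1,m)\leq q_h+\sum_{h'>h}D(h',m_{h'})$. There are at least $M-d>2dk$ choices of $m$, and for each $h'$ different choices give different $m_{h'}$. So the sums $\sum_{h'>h}D(h',m_{h'})$, taken over all choices of $m$, add up to at most $2dk$. One of them must vanish, which proves the claim.

By the claim, \eqref{boundone} and \eqref{boundthree}, we have $-E_h\leq\min(k,q_h)$ when $a_h=j$. For all other $h$ we have $-E_h\leq0$. A tier of type $j$ with $q_h>0$ contains a gap on runner $t_j$ with exactly $q_h$ beads above it on that runner. So the nonzero $q_h$ are the column lengths of $\nu^{(j)}$, and
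\[
v\leq\sum_{a_h=j}\min(k,q_h)=\nu^{(j)}_1+\cdots+\nu^{(j)}_k.\qedhere
\]
\end{proof}

\subsection{Main theorem, imaginary version}
\begin{theorem}\label{mainimag}
Let $\blam$ be a Kleshchev multipartition with $n$ nodes, and let $(K,\bnu)$ be the root partition of $D^\blam$. Then, for $1\leq j<e$ and $0\leq k\leq n$,
\[
\nu^{(j)}_1+\cdots+\nu^{(j)}_k=r_{F(j,k)}(\blam)-r_C(\blam).
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{samechamber} we may assume that the preorder is $\succeq_0$. We first show that
\[
r_{F(j,k)}(L(\bnu))=\nu^{(j)}_1+\cdots+\nu^{(j)}_k.
\]
If $\bnu$ is empty, both sides are zero. Otherwise put $d=|\bnu|$, so that $de\leq n$. Lemma~\ref{rock} and Proposition~\ref{reduction} show that the left side equals $r_{F(j,k)}(\mu(\bnu))$, which is computed by Lemmas~\ref{lower} and~\ref{upper}.

Now apply Proposition~\ref{reduction} to $D^\blam$. We obtain
\[
r_{F(j,k)}(\blam)=\nu^{(j)}_1+\cdots+\nu^{(j)}_k+\sum_{\beta\prec_0\delta}K_\beta\,\theta_C(\beta).
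\]
Subtract the case $k=0$, in which $F(j,0)=C$.
\end{proof}

\section{Related questions}

\subsection{The inverse map}
By Theorems~\ref{mainreal} and~\ref{mainimag}, two Kleshchev multipartitions, possibly of different multicharges, label the same simple module if and only if they have the same scores. Together with Theorem~\ref{mainklesh}, this characterizes the multipartition with a given root partition by finitely many equations between scores. It does not solve those equations. For $e\geq3$, a direct construction of $\blam$ from $(K,\bnu)$ remains open.

\subsection{Other types}
The proof of Proposition~\ref{recursion} uses little beyond the signature rule and the fact that adjacent nodes have different residues. It would be interesting to know whether similar scores compute root partitions in affine type~C.

\end{document}
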